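\documentclass[12pt,a4paper,reqno]{article}

\usepackage{indentfirst}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[teo]{Definition}
\newtheorem{remark}[teo]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of local and global survival\\ for infections with recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An infection spreads by contact among a Poisson system of independent random walks on $\Z^d$, and isolated particles recover at a positive rate.
Baldasso and Stauffer proved that, if this rate is small, a surviving infection returns to the origin at arbitrarily large times, and that, if the density is large, survival is possible at every recovery rate.
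We give a short proof of both theorems in all dimensions.
It needs no Lipschitz surface, decoupling inequality or sprinkling, and relies only on textbook facts about random walks and Poisson processes.
\end{abstract}

\section{Introduction}

This note gives a self-contained proof of two theorems of Baldasso and Stauffer~\cite{bs} about an infection carried by independent random walks. These theorems answered questions of Kesten and Sidoravicius~\cite{ks}.

The model is the following. Let $d\geq1$ and $\rho>0$. Each site of $\Z^d$ starts with an independent $\mathrm{Poisson}(\rho)$ number of particles, and the origin receives one extra particle. All particles perform independent simple random walks with jump rate one. At time zero the infected particles are those at the origin. A particle that shares a site with an infected one is infected at once, and an infected particle that is alone at its site recovers at rate $\lambda\in(0,\infty]$. For $\lambda=\infty$ it recovers as soon as it is alone. We write $\P_\rho^\lambda$ for the law of this process.

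The infection \emph{survives} if infected particles exist at all times. It \emph{survives locally} if the origin hosts an infected particle at arbitrarily large times. The main theorem of~\cite{bs} states that these two events agree when recovery is slow. Our proof also shows that they have positive probability.

\begin{teo}\label{t:local}
For every $\rho>0$ there is $\lambda_0>0$ such that, for all $\lambda\in(0,\lambda_0]$, the infection survives with positive probability and
\begin{equation}
\P_\rho^\lambda\big[\,\text{the infection survives locally}\;\big|\;\text{the infection survives}\,\big]=1 .
\end{equation}
\end{teo}

\begin{remark}
In the model of~\cite{ks}, transmission happens only at jump times and particles may recover in company. Theorem~\ref{t:local} holds for that model too; see Remark~\ref{r:ks}.
\end{remark}

The second theorem of~\cite{bs} gives survival at large densities, whatever the recovery rate. We obtain it from the same argument, together with local survival.

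\begin{teo}\label{t:dense}
There is $\rho_+<\infty$ such that, for all $\rho\geq\rho_+$ and $\lambda\in(0,\infty]$, the infection survives with positive probability. Moreover, almost surely on survival, it survives locally.
\end{teo}

\noindent\textbf{Overview of the proofs.}
We cut space-time into cells. When the infection first touches a cell, it makes one attempt to reach the neighboring cells of the next time layer, using only the particles at hand. A cell is bad if it has too few particles or if this attempt fails. Two observations then do the work.

The first deals with dependence. We call a block of cells bad if two bad cells lie near it and far from each other, and we iterate this definition. A bad block of level $k$ then yields $2^k$ bad cells arranged like a Cantor set. Such a set is so thin that most particles in one of its cells visit no other. These particles form independent Poisson families, so no decoupling inequality is needed.

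The second deals with the conditioning on survival. We declare a block infected as soon as the infection \emph{touches} it. One infected cell seems too little, since a single defect could stop it. However, the set of all infected cells is connected, so it also contains a nearby cell away from the defect, and from there the infection spreads. Hence blocks obey the same spreading rule as cells, at every level. Descending through the levels along the time axis gives local survival.

\bigskip

\noindent\textbf{Related works.}
Kesten and Sidoravicius studied the model without recovery in~\cite{ks2,ks3}, and proved global survival for slow recovery in~\cite{ks}. The proofs in~\cite{bs} rest on the multi-scale Lipschitz surface theorem of Gracar and Stauffer~\cite{gs2} and on a spreading estimate from~\cite{gs1}. Drewitz, Gallo and Gracar~\cite{dgg} extended that method to fractal graphs. More recently, global survival was proved for the zero-range process by Baldasso, Hil\'ario and Ornelas~\cite{bho}, using sprinkled decoupling inequalities, and for Brownian particles by Gracar~\cite{g}. Several of these methods give more than ours, such as positive speed or results for interacting particles.

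We use none of these results, but we borrow several ideas. Bounding a multi-scale event by a direct Poisson estimate on the well-separated leaves of a binary tree is the method of R\'ath~\cite{r} for random interlacements, which builds on Sznitman~\cite{s}. Sorting defects into a hierarchy and bypassing one isolated defect at a time goes back to work on reliable cellular automata, such as that of G\'acs and Reif~\cite{gr}. The mechanism in Lemma~\ref{l:trial}, where one particle infects many others that then disperse, is that of~\cite{gs1,bs}. Giving a cell its own randomness, to be used when the infection arrives, appears in~\cite{bs} and in the work of Dauvergne and Sly~\cite{ds}. Our contribution is the connectivity argument of Lemma~\ref{l:step} and its combination with these ideas.

\section{Preliminaries}

This section fixes the construction of the process, collects the random walk estimates we need, and states a criterion that implies both theorems. Throughout, $|\cdot|$ is the supremum norm of a vector or the cardinality of a set. Two lattice points are adjacent if they are at distance one in this norm.

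\subsection{The model}

Each particle carries an independent Poisson process of \emph{recovery marks} of rate $\lambda$. If $\lambda=\infty$, every positive time is a mark. An \emph{infection path} on $[t_0,t_m]$ consists of times $t_0\leq\dots\leq t_m$ and particles $b_1,\dots,b_m$ such that
\begin{enumerate}
\item for $i<m$, the particles $b_i$ and $b_{i+1}$ share a site at time $t_i$;
\item for $i\leq m$, the particle $b_i$ is not alone at any of its marks in $(t_{i-1},t_i]$.
\end{enumerate}
A particle is infected at time $t$ if it ends an infection path on $[0,t]$ that starts at the origin. Infection paths can be restricted and concatenated, and they remain infection paths when particles are added or marks are erased.

Almost surely, a finite set of sites sees finitely many jumps in each bounded time interval. Hence, if it hosts an infected particle at some time after $t$, there is a first such time in $[t,\infty)$.

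\bigskip

\noindent\textbf{Tessellation.}
For an integer $\ell\geq1$ and $x\in\Z^d$, set
\[
Q_x=\ell x+\{0,\dots,\ell-1\}^d,\qquad \Lambda_x=\bigcup_{|y-x|\leq2}Q_y .
\]
The \emph{cell} $(x,n)\in\Z^{d}\times\Z$ is the space-time box $Q_x\times[n\ell^2,(n+1)\ell^2)$.

\subsection{Random walk estimates}

Let $P_u$ be the law of a walk $X$ started at $u$, and let $p_t$ be its transition kernel. The local central limit theorem (see~\cite{ll}) and Doob's inequality give, with $C=C(d)$,
\begin{equation}\label{e:upper}
p_t(u,v)\leq C(1+t)^{-d/2},\qquad P_0\Big[\sup_{t'\leq t}|X_{t'}|\geq r\Big]\leq \frac{t}{r^2}.
\end{equation}
There is also $a=a(d)>0$ such that, for all $\ell\geq1$,
\begin{equation}\label{e:stay}
\sum_{u\in Q_0}P_u\big[X_t\in Q_0\text{ for all }t\leq\ell^2\big]\geq 4a\ell^d .
\end{equation}
Indeed, the sum is positive for each $\ell$, and the invariance principle covers large $\ell$.

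Finally, let $q_t$ be the kernel of the walk killed on leaving $\Lambda_0$, and put $U=\bigcup_{|y|\leq1}Q_y$. For every $\delta\in(0,1)$ there is $c_\delta>0$ such that, for all large $\ell$,
\begin{equation}\label{e:lower}
q_t(u,v)\geq c_\delta\,\ell^{-d}\qquad\text{for } u,v\in U\text{ and }\delta\ell^2\leq t\leq\ell^2 .
\end{equation}
To check this standard bound, note that the coordinates of the walk are independent. After relabeling the sites as $1,\dots,K-1$, with $K=5\ell+1$, each coordinate has killed kernel
\[
\frac2K\sum_{j=1}^{K-1}e^{-\frac td(1-\cos\frac{\pi j}K)}\sin\frac{\pi ju}K\,\sin\frac{\pi jv}K .
\]
For $t\geq\delta\ell^2$ the $j$-th term is at most $e^{-c(d)\delta j^2}$ in absolute value. So, after diffusive rescaling, this kernel converges uniformly to the Dirichlet heat kernel of an interval, which is continuous and positive in the interior.

\subsection{The survival criterion}

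\begin{defn}
A \emph{trial} at $x\in\Z^d$ starts from $N$ particles in $Q_x$, one of which is called the \emph{source}, and lasts for time $\ell^2$. All other particles are ignored, and each of the $N$ particles is discarded when it leaves $\Lambda_x$. The trial \emph{succeeds} if, for every $y$ with $|y-x|\leq1$, this reduced system has an infection path from the source at the initial time to a particle in $Q_y$ at the final time. Let $f(\ell,N,\lambda)$ be the largest probability of failure over all initial placements.
\end{defn}

\begin{teo}\label{t:criterion}
There is $\eps=\eps(d)\in(0,1)$ with the following property. Suppose that $\rho$, $\lambda$ and some positive integers $\ell$, $N$ satisfy
\begin{equation}\label{e:hyp}
1/\eps\leq N\leq a\rho\ell^d\qquad\text{and}\qquad f(\ell,N,\lambda)\leq\eps .
\end{equation}
Then the infection survives with positive probability. Almost surely on survival, $Q_0$ hosts an infected particle at arbitrarily large times.
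\end{teo}

\section{Proof of the criterion}

We assume~\eqref{e:hyp} and write $\P=\P_\rho^\lambda$. The value of $\eps$ is chosen at the end of the section.

\subsection{Bad cells}

Let $I\subset\Z^{d+1}$ be the set of cells that contain an infected particle at some time. It contains the origin. It is connected, because infection paths move by nearest-neighbor steps.

Fix a cell $s=(x,n)$ with $n\geq0$. We call $s$ \emph{depleted} if fewer than $N$ particles stay in $Q_x$ throughout $[n\ell^2,(n+1)\ell^2)$.

If $s\in I$, consider the first time in this interval at which $Q_x$ hosts an infected particle. If $Q_x$ holds at least $N$ particles at that time, select $N$ of them by a fixed rule, with an infected one as the source. Their evolution over the next $\ell^2$ units of time is the \emph{trial of $s$}. We call $s$ \emph{failed} if this trial takes place and fails.

Let $B$ be the set of cells that are depleted or failed. The trial of a cell in $I\setminus B$ takes place, succeeds, and ends in the next time layer. Therefore
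\begin{equation}\label{e:spread}
(x,n)\in I\setminus B\quad\Longrightarrow\quad(y,n+1)\in I\ \text{ whenever }|y-x|\leq1 .
\end{equation}

We only need to control $B$ on thin sets. Call a finite nonempty set $S$ of cells \emph{$\theta$-scattered} if
\[
\sum_{s'\in S\setminus\{s\}}|s-s'|^{-1/2}\leq\theta\qquad\text{for every }s\in S .
\]

\begin{lemma}\label{l:scattered}
There is $\theta=\theta(d)>0$ such that $\P[S\subset B]\leq(4\sqrt\eps)^{|S|}$ for every $\theta$-scattered set $S$.
\end{lemma}

\begin{proof}
We take $\theta\leq1/3$, so that distinct cells of $S$ are at distance at least $9$. We may assume that all their time coordinates are nonnegative. It suffices to prove that
\begin{equation}\label{e:two}
\P[\text{all cells of $S$ are depleted}]\leq\eps^{|S|},\qquad
\P[\text{all cells of $S$ are failed}]\leq\eps^{|S|}.
\end{equation}
Indeed, if $S\subset B$, then at least half of its cells are of the same kind. Nonempty subsets of $S$ are also $\theta$-scattered, so a union bound gives $\P[S\subset B]\leq 2\cdot2^{|S|}\eps^{|S|/2}\leq(4\sqrt\eps)^{|S|}$.

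\medskip

\emph{Depleted cells.} Leave out the extra particle. The other trajectories form a Poisson process with intensity $\mu=\rho\sum_uP_u$, and $\mu$ is invariant under time shifts. For $s=(x,n)$, let $A_s$ be the set of trajectories that stay in $Q_x$ throughout $[n\ell^2,(n+1)\ell^2)$. By~\eqref{e:stay}, $\mu(A_s)\geq4a\rho\ell^d$.

Let $s'=(x',n')$ be a cell with $n'\geq n$ and $r=|s-s'|\geq2$. Then, for some $C_1=C_1(d)$,
\[
\mu(A_s\cap A_{s'})\leq\rho\ell^d\max_{u\in Q_x}P_u\big[X_{(n'-n)\ell^2}\in Q_{x'}\big]\leq C_1\rho\ell^d\,r^{-1/2}.
\]
If $n'-n=r$, the last step follows from the first bound in~\eqref{e:upper}. Otherwise $|x-x'|=r$, so the walk must travel at least $(r-1)\ell$ in time at most $r\ell^2$. By the second bound, this has probability at most $4/r$.

Set $\theta=\min\{1/3,a/C_1\}$. The sets $A_s\setminus\bigcup_{s'\in S\setminus\{s\}}A_{s'}$, for $s\in S$, are disjoint, and each has measure at least $3a\rho\ell^d\geq3N$. The numbers of trajectories in them are thus independent Poisson variables with means at least $3N$. By Chebyshev's inequality, each is smaller than $N$ with probability at most $3/(4N)\leq\eps$. This proves the first bound in~\eqref{e:two}.

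\medskip

\emph{Failed cells.} While a particle takes part in the trial of $(x,n)$, it lies in the space-time region $\Lambda_x\times[n\ell^2,(n+2)\ell^2)$. These regions are disjoint for distinct cells of $S$, so no particle takes part in two trials of $S$ at once.

We may therefore construct the process as follows. Besides the original walks and marks, sample for each $s\in S$ an independent family $\omega_s$ of $N$ walks with marks. When the trial of $s$ starts, its $i$-th particle switches to the increments and marks of the $i$-th walk of $\omega_s$. It switches back to its own when it is discarded or the trial ends. There are finitely many switches, each made at a stopping time and to randomness not used before. By the strong Markov property, the law of the process is unchanged. The outcome of the trial of $s$ is now a function of its initial placement and of $\omega_s$.

Order the trials of $S$ by starting time, breaking ties by a fixed rule. Let $F_j$ be the event that at least $j$ of them take place and the first $j$ fail, with $F_0$ the sure event. Fix distinct $s_1,\dots,s_j\in S$, and let $E$ be the event that the first $j$ trials are those of $s_1,\dots,s_j$, in this order. The event $E\cap F_{j-1}$, and on it the initial placement of the trial of $s_j$, are determined by the original randomness and $\omega_{s_1},\dots,\omega_{s_{j-1}}$. Since $\omega_{s_j}$ is independent of these,
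\[
\P[E\cap F_j]\leq f(\ell,N,\lambda)\,\P[E\cap F_{j-1}]\leq\eps\,\P[E\cap F_{j-1}] .
\]
Summing over $s_1,\dots,s_j$ gives $\P[F_j]\leq\eps\,\P[F_{j-1}]$. The second bound in~\eqref{e:two} follows.
\end{proof}

\subsection{Renormalization}

Fix an integer $D\geq160$ with $3/\sqrt D\leq\theta$, and set
\[
L=4D,\qquad M=10L,\qquad V=(4M+1)^{d+1}.
\]
These constants depend only on $d$. Define
\[
\varphi(x,n)=(Lx,Mn),\qquad \pi(x,n)=\big(\lfloor x/L\rfloor,\lfloor n/M\rfloor\big),
\]
where the integer part is taken in each coordinate. Starting from $I_0=I$ and $B_0=B$, let $I_{k+1}=\pi(I_k)$, and let $B_{k+1}$ be the set of $z\in\Z^{d+1}$ for which there are $z_1,z_2\in B_k$ with
\begin{equation}\label{e:children}
|z_1-\varphi(z)|\leq2M,\qquad|z_2-\varphi(z)|\leq2M,\qquad|z_1-z_2|\geq D .
\end{equation}
Every $I_k$ is connected and contains the origin.

\begin{lemma}\label{l:tree}
For all $k\geq0$ and $z\in\Z^{d+1}$, we have $\P[z\in B_k]\leq(4\sqrt\eps\,V^2)^{2^k}$.
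\end{lemma}

\begin{proof}
We define \emph{witnesses} recursively. The only $0$-witness of $z$ is $\{z\}$. A $(k+1)$-witness of $z$ is a union $S_1\cup S_2$, where $S_i$ is a $k$-witness of $z_i$ and $z_1,z_2$ satisfy~\eqref{e:children}. If $z\in B_k$, then some $k$-witness of $z$ is contained in $B$. The number $w_k$ of $k$-witnesses of a point satisfies $V^2w_{k+1}\leq(V^2w_k)^2$, so $w_k\leq(V^2)^{2^k}$. By Lemma~\ref{l:scattered}, it remains to show that every $k$-witness has $2^k$ elements and is $\theta$-scattered.

View $\varphi$ as a linear map of $\mathbb R^{d+1}$, whose inverse contracts distances by a factor of at least $L$. Every element $s$ of a $k$-witness of $z$ satisfies $|\varphi^{-k}(s)-z|\leq40$. This follows by induction, since $(40+2M)/L\leq40$. Hence the two halves $S_1,S_2$ of a $(k+1)$-witness are at distance at least $L^k(D-80)\geq L^kD/2$ from each other. In particular they are disjoint, so a $k$-witness $S$ has $2^k$ elements. Moreover, for every $s\in S$,
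\[
\sum_{s'\in S\setminus\{s\}}|s-s'|^{-1/2}\leq\sum_{j=0}^{k-1}2^j\,(L^jD/2)^{-1/2}\leq\frac3{\sqrt D}\leq\theta .\qedhere
\]
\end{proof}

We say that \emph{level $k$ spreads} if~\eqref{e:spread} holds with $I_k,B_k$ in place of $I,B$. Level $0$ always spreads. The next lemma is deterministic.

\begin{lemma}\label{l:step}
Suppose that level $k$ spreads and that $I_k$ has diameter at least $6D$. Then, for every $(x,m)\in I_{k+1}\setminus B_{k+1}$, there is $n$ with $M(m+1)\leq n<M(m+2)$ such that
\[
(Ly,n)\in I_k\setminus B_k\qquad\text{whenever }|y-x|\leq1 .
\]
In particular, level $k+1$ spreads.
\end{lemma}

\begin{proof}
By translation, assume that $(x,m)=(0,0)$. Call the points of $B_k\cap[-2M,2M]^{d+1}$ \emph{defects}. Since $(0,0)\notin B_{k+1}$, any two defects are at distance less than $D$. We use this fact three times, and the whole argument takes place inside $[-2M,2M]^{d+1}$.

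\emph{A starting point.} Pick $w\in I_k\cap\big([0,L)^d\times[0,M)\big)$. As $I_k$ is connected and has diameter at least $6D$, it contains a point $w'$ with $|w-w'|=3D$. The closed balls of radius $D$ around $w$ and $w'$ are at distance $D$ from each other, so one of them contains no defect. Call its center $(u,j)$. Spreading for $D$ steps inside this ball shows that both points $(u\pm De_1,j+D)$ are in $I_k$.

\emph{A column.} The lines through these two points in the time direction are $2D$ apart. So one of them, say $\{v\}\times\Z$, contains no defect. We have $|v|\leq L+4D=2L$ and $j+D\leq M+L$. Spreading along this line gives $(v,t)\in I_k$ for all integers $t\in[M+L,2M]$.

\emph{A time window.} The intervals $[M+L,M+4L]$ and $[M+5L,M+8L]$ are more than $D$ apart. So one of them, say $[n-3L,n]$, contains the time coordinate of no defect. Start at $(v,n-3L)$ and spread for $3L$ steps, keeping the spatial coordinate in $[-2L,2L]^d$. For every $|y|\leq1$ we have $|v-Ly|\leq3L$, so we reach $(Ly,n)$, and this point is not in $B_k$.

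Finally, $M\leq n<2M$, so $(y,1)=\pi(Ly,n)\in I_{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:criterion}]
Choose $\eps$ so that $4\sqrt\eps\,V^2=1/(20D)$.

We first show that survival has positive probability. Let $G$ be the event that $(0,n)\notin B_k$ for all $k\geq0$ and $0\leq n<6D$. By Lemma~\ref{l:tree},
\[
\P[G^c]\leq6D\sum_{k\geq0}(20D)^{-2^k}<1 .
\]
On $G$, if level $k$ spreads, then $I_k$ contains $(0,0),(0,1),\dots,(0,6D)$, and so level $k+1$ spreads by Lemma~\ref{l:step}. By induction, $(0,1)\in I_k$ for every $k$. Thus $I$ has cells with time coordinate at least $M^k$ for every $k$, and the infection survives.

Now work on the event of survival. Every $I_k$ is infinite, so every level spreads, by Lemma~\ref{l:step} and induction. By Lemma~\ref{l:tree} and the Borel--Cantelli lemma, almost surely $(0,0)\in I_k\setminus B_k$ for all large $k$. For such a $k$, apply Lemma~\ref{l:step} with $x=y=0$ at the levels $k-1,k-2,\dots,0$ in turn. This produces a cell $(0,n)\in I$ with $n\geq M^k$. Hence $Q_0$ hosts an infected particle at arbitrarily large times.
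\end{proof}

\section{Local survival}

In this section we deduce Theorem~\ref{t:local}. The criterion reduces it to an estimate for finitely many particles.

\begin{lemma}\label{l:trial}
For every $\rho>0$ there are $\ell$, $N$ and $\lambda_0>0$ such that~\eqref{e:hyp} holds for all $\lambda\leq\lambda_0$.
\end{lemma}

\begin{proof}
Let $\ell$ be large, and set $N=\lfloor a\rho\ell^d\rfloor$ and $\delta=\eps/6$. Below, $c$ and $C$ are positive constants that depend only on $d$ and may change from line to line.

Consider first a trial at $0$ without recovery marks. By~\eqref{e:upper}, with probability at least $1-2\delta$ the source stays in $U$ up to time $2\delta\ell^2$. Condition on a trajectory $\gamma$ of the source with this property. Let $X$ be one of the other particles, and let $H$ be the number of integers $j\in[\delta\ell^2,2\delta\ell^2]$ at which $X$ has not been discarded and $X_j=\gamma_j$. Then
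\[
c\,\ell^{2-d}\leq \mathbb E[H]\leq\P[H>0]\sum_{i=0}^{\ell^2}\max_{u,v}p_i(u,v)\leq C\ell\;\P[H>0].
\]
Here the three inequalities use, in order, \eqref{e:lower}, the Markov property at the first such $j$, and~\eqref{e:upper}. So $\P[H>0]\geq c\,\ell^{1-d}$.

At the first such $j$, the particle $X$ is infected and lies in $U$, and the remaining time is between $\delta\ell^2$ and $\ell^2$. Fix $|y|\leq1$. By~\eqref{e:lower}, with conditional probability at least $c_\delta$ the particle is never discarded and ends the trial in $Q_y$. Given $\gamma$, the $N-1$ other particles are independent, whence
\[
f(\ell,N,0)\leq2\delta+3^d\exp\big\{-c\,(N-1)\,\ell^{1-d}\big\}.
\]
Since $(N-1)\ell^{1-d}\to\infty$, we can fix $\ell$ so that $N\geq1/\eps$ and $f(\ell,N,0)\leq2\eps/3$.

The probability that any recovery mark appears during the trial is at most $\lambda N\ell^2$. It therefore suffices to take $\lambda_0=\eps/(3N\ell^2)$.
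\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:local}]
Take $\ell$, $N$ and $\lambda_0$ from Lemma~\ref{l:trial}, and let $\lambda\leq\lambda_0$. Set $\tau_0=0$, and let $\tau_{i+1}$ be the first time in $[\tau_i+1,\infty)$ at which $Q_0$ hosts an infected particle. By Theorem~\ref{t:criterion}, survival has positive probability, and on survival all the $\tau_i$ are almost surely finite.

On $\{\tau_i<\infty\}$, pick an infected particle in $Q_0$ at time $\tau_i$. Given the past, with probability at least $e^{-\lambda}\min_{u\in Q_0}p_1(u,0)>0$ it has no mark in $(\tau_i,\tau_i+1]$ and is at the origin at time $\tau_i+1$. By the conditional Borel--Cantelli lemma, almost surely on survival this happens for infinitely many $i$.
\end{proof}

\begin{remark}\label{r:ks}
For the model of~\cite{ks}, an infection path must avoid all marks of the particle it follows, and may change particle only when one of the two jumps onto the other. Such paths also persist when particles are added, and Theorem~\ref{t:criterion} holds with the same proof. In Lemma~\ref{l:trial}, require in addition that the source jumps before time $\delta\ell^2$, which adds $e^{-\delta\ell^2}$ to the bound on $f(\ell,N,0)$. A particle found with the source at time $j$ has then met it through a jump, and the rest of the argument is unchanged.
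\end{remark}

\section{Survival at large densities}

We now apply the criterion with $\ell=1$, so that $Q_0=\{0\}$ and $U=\{-1,0,1\}^d$.

\begin{proof}[Proof of Theorem~\ref{t:dense}]
Consider a trial at $0$. It lasts one unit of time, and all $N$ particles start at the origin. We say that a particle
\begin{enumerate}
\item \emph{settles at $0$} if it does not move;
\item \emph{settles at $y\in U\setminus\{0\}$} if it never leaves $U$ and is at $y$ throughout $[1/2,1]$;
\item \emph{tours} if it stays at $0$ up to time $1/2$, and then visits every site of $U$ by time $1$ without leaving $U$.
\end{enumerate}
Each of these finitely many behaviors has positive probability. So, with probability tending to one as $N\to\infty$, some particle tours and at least two particles settle at each site of $U$.

On this event the touring particle is infected at time zero and is never alone. It infects the particles settled at each site of $U$, and these are not alone at any later time of the trial. Thus the trial succeeds, whatever the recovery marks are.

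We can therefore fix $N\geq1/\eps$ such that $f(1,N,\lambda)\leq\eps$ for all $\lambda\in(0,\infty]$. Then~\eqref{e:hyp} holds for all $\rho\geq\rho_+:=N/a$. Since $Q_0=\{0\}$, Theorem~\ref{t:criterion} gives both assertions.
\end{proof}

\end{document}
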